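\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
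\newcommand{\sT}{{\mathcal T}}

\begin{document}
\title{Murphy's law for families of cuspidal plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-0.5in}

\begin{abstract}
\noindent We study the scheme of plane curves of degree $d$ whose only
singularities are $\kappa$ ordinary cusps. We prove that, as $d$ and $\kappa$
vary, it has every singularity type of finite type over $\ZZ[1/6]$, nilpotents
included. Vakil proved this for curves having both nodes and cusps. To remove
the nodes we attach to any curve $B$ with nodes and cusps a curve $F=0$ with
cusps only, whose equisingular deformation space is smooth over that of $B$.
The curve $B$ is part of the polar divisor of a rational section of the
elliptic threefold $Y^2=X^3+F$. In particular there are generically
non-reduced families of cuspidal curves of every multiplicity, and in every
characteristic $p\ge5$ there are cuspidal curves which cannot be lifted to
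characteristic zero with their cusps.
\end{abstract}

\section{Introduction and Main Results}

The subject of this paper is the local structure of the Severi scheme
$V(d,\delta,\kappa)$ of plane curves of degree $d$ with $\delta$ nodes,
$\kappa$ ordinary cusps and no other singularities. We are mainly interested in
the case $\delta=0$, and we call such curves {\em cuspidal}. The book
\cite{GLS} surveys the large literature on these schemes.

Over $\mathbb C$ the scheme $V(d,\delta,0)$ is smooth of the expected dimension
by a theorem of Severi, and the irreducible curves in it form an irreducible
family \cite{Ha}. Cuspidal curves provided the first examples of different
behaviour. Zariski found that $V(6,0,6)$ is reducible, see \cite{Za,Za2}. Segre
\cite{Se} observed that the curves
\begin{equation}\label{torus}
f^2-g^3=0,\qquad \deg f=3n,\quad \deg g=2n,
\end{equation}
which have $6n^2$ cusps, form a family of larger than expected dimension for
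$n\ge3$. The Severi scheme is nevertheless smooth at these curves \cite{Ta}.
The first singular point of a Severi scheme is due to Wahl \cite{Wa}. It is a
curve of degree $104$ with $3636$ nodes and $900$ cusps, derived from Mumford's
non-reduced component of the Hilbert scheme of space curves \cite{Mu}.

Following Vakil \cite{Va}, a {\em singularity type} is a class of pointed
schemes under the equivalence relation generated by smooth pointed morphisms. A
collection of moduli spaces satisfies {\em Murphy's law} if every singularity
type of finite type over $\ZZ$ occurs on it. Vakil proved that the schemes
$V(d,\delta,\kappa)$, taken together, satisfy Murphy's law away from the
characteristics $2$ and $3$. His curves, like Wahl's, are branch curves of
general projections of surfaces. They have a large number of nodes, and the
surface can be recovered from a deformation of the curve only when the nodes
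are kept.

Since the theorem fails when the cusps are left out, it remains to decide
whether it survives when the nodes are left out. As far as we know this
question has been open. We answer it in the same generality as Vakil's theorem.

\begin{theorem}\label{main}
Let $X$ be a scheme of finite type over $\ZZ[1/6]$ and let $x\in X$. Then for
every sufficiently large $d$ divisible by $6$ there is an integer
$\kappa=d^2/6+O(d)$ such that $V(d,0,\kappa)$ has a point with the singularity
type of $(X,x)$.
\end{theorem}

The implied constant depends on $(X,x)$. So all singularities already occur
with asymptotically as many cusps as in \eqref{torus}. This is well inside the
range where the expected dimension $d(d+3)/2-2\kappa$ is positive. Taking
$X=\Spec\ZZ[1/6][t]/(t^r)$ and $X=\Spec\ZZ/p^r$ we get:

\begin{corollary}\label{cor}
Let $r\ge1$.

{\rm I)} Over $\mathbb C$, some $V(d,0,\kappa)$ has an irreducible component of
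generic multiplicity $r$.

{\rm II)} For every prime $p\ge5$ there is a cuspidal plane curve over
$\overline\FF_p$ which lifts equisingularly to $W_r(\overline\FF_p)$, but
neither to $W_{r+1}(\overline\FF_p)$ nor to characteristic zero.
\end{corollary}

Theorem~\ref{main} follows from Vakil's theorem and the next result, which we
prove in Section~5. We write $\Def_C$ for the functor of equisingular
deformations of a curve $C\subset\PP^2$.

\begin{theorem}\label{compare}
Let $B$ be a reduced plane curve with at most nodes and cusps, over an
algebraically closed field of characteristic $\ne2,3$. Then for every $n\gg0$
there is an irreducible cuspidal curve $C$ of degree $6n$, with $6n^2+O(n)$
cusps, and a smooth morphism
\[
\Def_C\longrightarrow\Def_B .
\]
\end{theorem}

The equation $F$ of $C$ will satisfy an identity
\begin{equation}\label{quasi}
f^2-g^3=\Gamma^6F ,
\end{equation}
where $\Gamma$ is a fixed curve containing $B$. Cogolludo-Agust\'{\i}n and
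Libgober \cite{CL} studied such {\em quasi-toric relations} as sections of the
elliptic threefold $Y^2=X^3+F$. They showed that over $\mathbb C$ the
Mordell--Weil rank is the degree of the Alexander polynomial of $C$, see also
\cite{Kl}. In particular the rank is constant in equisingular families. We
borrow this point of view from them, together with the use of the elliptic
curve which lies over each cusp in the sextic cyclic cover.

In Section~3 we prove an infinitesimal form of this constancy: the section, and
with it $\Gamma$, follows every equisingular deformation of $C$. The main point
is then the following. Near a cusp $F=y^2-x^3$ our section is obtained from the
point $(x,y)$ by a complex multiplication. Hence $\Gamma$ is locally the zero
set of a division polynomial in $x,y$, and its singularities cannot be deformed
as long as $C$ keeps its cusps. In Section~4 we enlarge $B$ to a curve $\Gamma$
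all of whose singularities are of this kind, and in Section~5 we solve
\eqref{quasi} for this $\Gamma$.

\subsection{Notations and terminology}
Throughout, $k$ is an algebraically closed field of characteristic $\ne2,3$. We
put $\Lambda=k$ in characteristic zero and $\Lambda=W(k)$ otherwise, and we fix
a primitive cube root of unity $\omega\in\Lambda$. Deformation functors are
defined on local Artinian $\Lambda$-algebras $A$ with residue field $k$. A
{\em small extension} is a surjection $A'\to A$ whose kernel is isomorphic to
$k$.

We often use the same letter for a plane curve and its equation. Forms are
viewed as local functions by dividing by powers of a linear form. By
{\em coordinates} at $p\in\PP^2$ we mean an \'etale map $(x,y):V\to\Af^2$ from
an affine \'etale neighbourhood $V$ of $p$, such that $p$ is the only point
over the origin. We shrink $V$ whenever convenient. Coordinates over $A$ are
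liftings of $x,y$ to the corresponding \'etale $\PP^2_A$-scheme $V_A$. A node
(resp.\ a cusp) is a singularity with equation $xy$ (resp.\ $y^2-x^3$) in
suitable coordinates. Finally $\sI_S$ is the ideal sheaf of a finite set $S$,
and $\sN_B=\sO_B(\deg B)$ is the normal sheaf of a curve $B$.

\section{Background}

In this section we recall the Severi scheme and the family of elliptic curves
with $j=0$, and we prove the local lemmas needed later.

\subsection{The Severi scheme}
A flat family of plane curves with nodes and cusps is {\em equisingular} if its
relative singular scheme, defined locally by $(F,F_x,F_y)$, is flat over the
base. Over $\ZZ[1/6]$ the equisingular families of degree $d$ with $\delta$
nodes and $\kappa$ cusps are parametrized by a locally closed subscheme
$V(d,\delta,\kappa)$ of the space of all curves of degree $d$. It is an open
part of a flattening stratum. The complete local ring of
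$V(d,\delta,\kappa)_\Lambda$ at a curve $C$ pro-represents $\Def_C$.

\begin{lemma}\label{lift}
Let $\pi$ be one of the polynomials $x$, $y$, $xy$, $\alpha y^2+\beta x^3$,
where $\alpha,\beta\in\Lambda^\times$. Let $A'\to A$ be a small extension, let
$(x,y)$ be coordinates over $A$, and let $G$ be a function over $A'$ which
lifts $\pi(x,y)$. Then $G=0$ is equisingular if and only if $(x,y)$ lifts to
coordinates $(x',y')$ over $A'$ with $G=\pi(x',y')$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $I=\ker(A'\to A)$. For an
arbitrary lifting $(x',y')$ we have $G=\pi(x',y')+\epsilon$ with
$\epsilon\in I\otimes\sO_V$. By changing the lifting we can change $\epsilon$
by any element of $I\otimes(\pi_x,\pi_y)$. This settles the cases $\pi=x,y$.
For the node we may suppose $\epsilon=a\in I$, and the singular scheme is
$\Spec A'/(a)$. For the cusp we may suppose $\epsilon=a+bx'$ with $a,b\in I$,
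and the singular scheme is
\[
\Spec A'[x']/(3\beta x'^2+b,\ a+2bx'/3).
\]
In both cases flatness forces $\epsilon=0$.
\end{proof}

By induction on the length of $A$, the equisingular deformations are exactly
the locally trivial ones. So our scheme structure is that of Wahl \cite{Wa},
which is the one used in the following theorem.

\begin{theorem}[{Vakil \cite[Thm.\,1.1, M5b]{Va}}]\label{vakil}
Every singularity type of finite type over $\ZZ[1/6]$ occurs on some
$V(d,\delta,\kappa)$.
\end{theorem}

\subsection{The Weierstrass family}
Let $M\subset\PP^2\times\Af^1$ be the $\Lambda$-scheme $Y^2Z=X^3+TZ^3$, and let
$O\subset M$ be the section $(0:1:0)$ of $T:M\to\Af^1$. Then $M\setminus O$ is
the affine plane with coordinates $X,Y$, on which $T=Y^2-X^3$. Near $O$ the
functions $z=X/Y$ and $T$ define an \'etale map to $\Af^2$, and $O$ is given by
$z=0$.

The complement $M^\circ\subset M$ of the origin of the $(X,Y)$-plane is a
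smooth commutative group scheme over $\Af^1$ with zero section $O$. Its action
on itself extends to an action on $M$ \cite[II.2.7]{DR}. The group
$\mathbb G_m$ acts on $X,Y,T$ with weights $2,3,6$, compatibly with the group
law. The ring $\ZZ[\omega]$ acts on $M^\circ$ by
$[\omega](X,Y)=(\omega X,Y)$, and this action commutes with $\mathbb G_m$.

Put $\theta=1-\omega$. We only use the endomorphisms in the following table,
where $N$ is the norm of $m$. Up to units they are the only elements of
$\ZZ[\omega]$ with these norms.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
m & 1 & \theta & 3 & 2\theta\\ \hline
N & 1 & 3 & 9 & 12\\ \hline
\psi_m & 1 & X & X(4Y^2-3X^3) & XY(8Y^2-9X^3)
\end{array}
\end{equation}

\begin{lemma}\label{division}
For $m$ as in \eqref{table} the map $[m]:M^\circ\to M^\circ$ is \'etale and
surjective, and the divisor $[m]^*O$ is given on $\Af^2\setminus0$ by
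$\psi_m=0$. Over $k$ we have
\[
[m](X,Y)=(\varphi_m/\psi_m^2,\ \chi_m/\psi_m^3),\qquad
\chi_m^2-\varphi_m^3=\psi_m^6\,(Y^2-X^3),
\]
where $\psi_m,\varphi_m,\chi_m$ are weighted homogeneous polynomials of weights
$N-1$, $2N$, $3N$, and $\varphi_m$ is prime to $\psi_m$.
\end{lemma}

\begin{proof}
Since $N$ is invertible, $[m]$ is an isomorphism on the Lie algebra. So it is
\'etale, and it is surjective because the fibres of $M^\circ\to\Af^1$ are
connected. In particular $[m]^*O$ is smooth over $\Lambda$, and it suffices to
determine its points in characteristic zero. The fibre $T=0$ has no torsion. On
the other fibres the non-zero points killed by $\theta$, $2$ and $3$ are given
by $X=0$, by $Y=0$ and by $X(X^3+4T)=0$ respectively. The six remaining points
killed by $2\theta$ are given by $X^3=8T$, since $[2](2,3)=(0,1)$ for $T=1$.
Substituting $T=Y^2-X^3$ we get \eqref{table}. The rest holds because $X$ and
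$Y$ have poles of order exactly $2$ and $3$ along $O$, and no other poles.
\end{proof}

Let $\sigma$ be a morphism from a punctured neighbourhood of $p\in\PP^2$ to
$M^\circ$. We say that $\sigma$ has {\em index} $m$ at $p$ if there are
coordinates $Q=(x,y)$ at $p$ such that
\[
\sigma=[m]\circ Q\quad\text{on } V\setminus p .
\]
In this case $T\circ\sigma=y^2-x^3$, and $\sigma^*O$ is the curve
$\psi_m(x,y)=0$.

The next lemma shows that the index can be read off from initial forms. Given
formal coordinates $x,y$ at $p$, we let $\nu$ be the weighted order with
$\nu(x)=2$ and $\nu(y)=3$, and we write $\ini$ for the weighted initial form.

\begin{lemma}\label{recog}
Let $f,g,\Gamma,F\in\sO_{\PP^2,p}$ satisfy \eqref{quasi} and let
$N\in\{3,9,12\}$. Suppose that in some formal coordinates
\[
\nu(\Gamma)=N-1,\quad \nu(g)=2N,\quad \nu(f)=3N,\quad
\ini F=\alpha y^2+\beta x^3\ \ (\alpha\beta\ne0),
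\]
and that $\ini g$ is prime to $\ini\Gamma$. Then $f$ and $g$ have intersection
number $N^2$ at $p$, and
\begin{equation}\label{sigma}
\sigma=\big((g\Gamma:f:\Gamma^3),\,F\big)
\end{equation}
has index $m$ at $p$, where $m$ is the element of norm $N$ in \eqref{table}.
\end{lemma}

\begin{proof}
We have $(\ini f)^2-(\ini g)^3=(\ini\Gamma)^6\ini F$. The square of a common
prime factor of $\ini f$ and $\ini g$ would divide the right hand side, so this
factor would divide $\ini\Gamma$. Hence $\ini f$ and $\ini g$ are coprime, and
the intersection number is $2N\cdot3N/6=N^2$. Formula \eqref{sigma} defines a
map to $M^\circ$ wherever $f$ and $g$ do not both vanish.

Since $F$ has a cusp, there are coordinates $Q=(x',y')$ on some $V$ with
$F=y'^2-x'^3$. The linear part of $y'$ is a multiple of $y$. Therefore
$\ini x'$ and $\ini y'$ are non-zero multiples of $x$ and $y$, and we may
suppose $(x,y)=(x',y')$.

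Let $V'\to V$ be the normal surface $w^6=y^2-x^3$. Its weighted blow-up
$\widetilde V$, with weights $2,3,1$ on $x,y,w$, is smooth. The exceptional
curve is $\{w^6=y^2-x^3\}\subset\PP(2,3,1)$, which we identify with the
elliptic curve $E:Y^2=X^3+1$ by setting $w=1$. Any map
$\tau:V\setminus p\to M^\circ$ with $T\circ\tau=F$ gives a rational map
\[
h_\tau=\big(X(\tau)/w^2,\ Y(\tau)/w^3\big):\widetilde V\dashrightarrow E ,
\]
which depends $\ZZ[\omega]$-linearly on $\tau$. It is a morphism, being a
rational map from a smooth variety to an elliptic curve. Note that $h_Q$ is the
identity on the exceptional curve.

On the exceptional curve $h_\sigma$ is given by the initial forms. It commutes
with $\mu_6$, and on $E/\mu_6=\PP^1$, which has the homogeneous coordinates
$(x^3:y^2)$, it induces the map $((\ini g)^3:(\ini f)^2)$ of degree $N$. It
preserves the origin, which is the only point fixed by $\mu_6$. So it is an
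endomorphism $m$ of degree $N$ commuting with $[\omega]$. The field
$\QQ(\omega)$ is its own centralizer in $\End(E)\otimes\QQ$, whence
$m\in\ZZ[\omega]$.

Put $\tau=\sigma-[m]Q$. Then $h_\tau$ maps the exceptional curve to the origin
of $E$. So the pull-backs of the functions $X/Y$ and $1/Y$ on $E$ are regular
near the exceptional curve, and hence near the singular point of $V'$. These
pull-backs are $w\cdot(X/Y)(\tau)$ and $w^3\cdot(1/Y)(\tau)$. Since
$\sO_{V'}=\bigoplus_{i=0}^5w^i\sO_V$, the functions $(X/Y)(\tau)$ and
$(1/Y)(\tau)$ are regular at $p$. Thus $\tau$ extends to a map $V\to M^\circ$.

By Lemma~\ref{division} we can write $\tau=[m]\tau'$ with $\tau':V\to M^\circ$,
after shrinking $V$ in the \'etale topology. Using the action of $M^\circ$ on
$M$ we get a map $Q_1=Q+\tau':V\to M$ with $\sigma=[m]Q_1$. Translations fix
the singular point of the fibre $T=0$. So $Q_1=(x_1,y_1)$, where $x_1,y_1$
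vanish at $p$ and $F=y_1^2-x_1^3$. The Jacobian ideal of $F$ has colength $2$
and is contained in $(x_1^2,y_1)$, whence $x_1,y_1$ are coordinates.
Multiplying $Q_1$ by a unit of $\ZZ[\omega]$, we may take $m$ from
\eqref{table}.
\end{proof}

\subsection{General position}\label{genpos}
Let $S\subset\PP^2$ be finite and let $l\ge1$. For $t\gg0$, depending only on
$S$ and $l$, the forms of degree $t$ map onto $H^0(\sO/\sI_S^l)$, and those in
$H^0(\sI_S^l(t))$ realize every $1$-jet at every point outside $S$. Suppose we
add a general element of $H^0(\sI_S^l(t))$ to a given section. By a dimension
count, a condition of codimension $c$ on its $1$-jet is then satisfied nowhere
on a given locus of dimension less than $c$ in $\PP^2\setminus S$. The same
holds for pairs of forms. This form of Bertini's theorem is valid in every
characteristic.

\section{A criterion of smoothness}

Let $\Gamma=BH$ be a reduced plane curve of degree $e$, where $B$ has at most
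nodes and cusps. Let $f,g,F$ be forms of degrees $3a,2a,6n$ satisfying
\eqref{quasi}, where $n=a-e>0$. Suppose that $\Sigma=\{f=g=0\}$ is finite.

We attach two sheaves to these data. Let $\sJ\subset\sO_{\PP^2}$ be the ideal
generated locally by $H$ and by all $\xi(H)$, where $\xi$ is a vector field
with $\xi(B)\in(B)$. Let $D$ be the curve $\Gamma^6=0$ and put
\begin{equation}\label{defK}
\sK=\ker\big(\sO(2a)\oplus\sO(3a)\longrightarrow\sO_D(6a)\big),\qquad
(\dot g,\dot f)\longmapsto 2f\dot f-3g^2\dot g .
\end{equation}

\begin{theorem}\label{crit}
With these notations suppose that
\begin{enumerate}[{\rm (i)}]
\item the curves $\Gamma$ and $C=\{F=0\}$ are smooth outside $\Sigma$,
\item at every point of $\Sigma$ the map \eqref{sigma} has one of the indices
$1,\theta,3,2\theta$,
\item $H^1(\sJ(\deg H))=0$ and $H^1(\sK)=0$.
\end{enumerate}
Then $C$ is an irreducible cuspidal curve whose set of cusps is $\Sigma$, and
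there is a smooth morphism $\Def_C\to\Def_B$.
\end{theorem}

\begin{proof}
By (i) and (ii) the singular points of $C$ are the points of $\Sigma$, and they
are cusps. A plane curve with only unibranch singularities is irreducible.

Let $j:U=\PP^2\setminus\Sigma\to\PP^2$ be the inclusion. Twisting $M^\circ$ by
the $\mathbb G_m$-torsor of $\sO(n)$ we get a smooth fibre bundle over
$\PP^2_\Lambda$, on which $X,Y,T$ take values in $\sO(2n),\sO(3n),\sO(6n)$.
Formula \eqref{sigma} defines a section $\sigma$ of this bundle over $U$. Since
$f$ and $g$ are units along $\Gamma\cap U$, we have $\sigma^*O=\Gamma\cap U$.
Let $\sT$ be the pull-back by $\sigma$ of the relative tangent bundle, and put
\[
\Phi(A)=\{\text{sections }\sigma_A\text{ over }U_A\text{ which lift }\sigma\}.
\]
We compare $\Phi$ with $\Def_C$ and with $\Def_B$.

\smallskip
{\em Step 1: the local form of $\sigma_A$.}
Let $p\in\Sigma$ and write $\sigma=[m]\circ Q$ on $V\setminus p$. Since $[m]$
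is \'etale, $Q$ lifts uniquely to a map $Q_A:(V\setminus p)_A\to\Af^2_A$ with
$\sigma_A=[m]\circ Q_A$. The scheme $V_A$ has depth $2$ at $p$, so $Q_A$
extends to $V_A$. Thus there are coordinates $(x,y)$ over $A$ such that
\begin{equation}\label{local}
\sigma_A=[m](x,y),\qquad T\circ\sigma_A=y^2-x^3,\qquad
\sigma_A^*O=\{\psi_m(x,y)=0\}.
\end{equation}

\smallskip
{\em Step 2: comparison with $\Def_C$.}
The section $T\circ\sigma_A$ of $\sO(6n)$ extends to a form $F_A$ lifting $F$,
and $F_A=0$ is equisingular by \eqref{local}. We claim that
$\sigma_A\mapsto F_A$ is a bijection from $\Phi(A)$ onto the set of liftings of
$F$ which define equisingular families.

Let $A'\to A$ be a small extension, let $\sigma_A\in\Phi(A)$, and let $F'$ be
an equisingular lifting of $F_A$. For $V$ \'etale over $\PP^2$ consider the set
of liftings $\sigma'$ of $\sigma_A$ over $(V\times_{\PP^2}U)_{A'}$ with
$T\circ\sigma'=F'$. These sets form a sheaf on the \'etale site of $\PP^2$. It
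has local sections at the points of $U$, because $T:M^\circ\to\Af^1$ is smooth.
At a point of $\Sigma$, Lemma~\ref{lift} lifts the coordinates in \eqref{local}
so that $F'=y'^2-x'^3$, and we can take $\sigma'=[m](x',y')$.

The tangent bundle along the fibres of $T$ is generated by the invariant vector
field $2Y\partial_X+3X^2\partial_Y$, so its pull-back by $\sigma$ is
$\sO_U(-n)$. Hence our sheaf is a torsor under
$j_*\sO_U(-n)=\sO_{\PP^2}(-n)$. As $H^0(\sO(-n))=H^1(\sO(-n))=0$, it has
exactly one global section. The claim follows by induction on the length.

The group $1+\mm_A\subset\mathbb G_m(A)$ acts on $\Phi(A)$, and $\lambda$
multiplies $F_A$ by $\lambda^6$. Since $\lambda\mapsto\lambda^6$ is bijective
on $1+\mm_A$, we get
\begin{equation}\label{quot}
\Def_C(A)=\Phi(A)/(1+\mm_A).
\end{equation}

\smallskip
{\em Step 3: the morphism to $\Def_B$.}
By (i) the curves $B$ and $H$ are disjoint in $U$. Let $B_A$ be the open and
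closed part of the relative Cartier divisor $\sigma_A^*O$ which is supported on
$B$. Near $p\in\Sigma$ it is defined by $\pi(x,y)=0$, where $(x,y)$ is as in
\eqref{local} and $\pi$ is the product of some of the factors of $\psi_m$
displayed in \eqref{table}. Since $B$ has at most nodes and cusps, $\pi$ is $1$
or one of the polynomials in Lemma~\ref{lift}. Therefore $B_A$ extends uniquely
to a relative Cartier divisor on $\PP^2_A$, and this is an equisingular
deformation of $B$. We get a morphism $\Phi\to\Def_B$. It is invariant under
$1+\mm_A$, so by \eqref{quot} it induces $\Def_C\to\Def_B$. It suffices to
prove that $\Phi\to\Def_B$ is smooth.

The relative tangent bundle maps onto the normal bundle of $O$. So on $U$ we
have a surjection $\sT\to\sN_\Gamma=\sN_B\oplus\sN_H$, which sends a first
order deformation of $\sigma$ to the induced deformation of $\sigma^*O$. Put
\[
\sT_B=\ker(\sT\to\sN_B|_U),\qquad \sT_\Gamma=\ker(\sT\to\sN_\Gamma|_U).
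\]
These sheaves are locally free on $U$, so their direct images under $j$ are
coherent.

Let $A'\to A$ be a small extension, let $\sigma_A\in\Phi(A)$, and let $B'$ be
an equisingular lifting of $B_A$. As in Step~2, consider the \'etale sheaf on
$\PP^2$ of those liftings of $\sigma_A$ which induce $B'$. It has local
sections everywhere. This is clear on $U\setminus B$. On $U\cap B$ we lift
$z\circ\sigma_A$ to an equation of $B'$, and we lift $T\circ\sigma_A$
arbitrarily. At a point of $\Sigma$, Lemma~\ref{lift} lifts $(x,y)$ so that
$B'$ is defined by $\pi(x',y')=0$, and we take $[m](x',y')$. Hence this sheaf
is a torsor under $j_*\sT_B$, and it remains to prove that
$H^1(j_*\sT_B)=0$.

\smallskip
{\em Step 4: the vanishing.}
A first order deformation of $\sigma$ leaves $\sigma^*O$ unchanged if and only
if it is given by \eqref{sigma} with the same $\Gamma$ and with regular
functions $g+\varepsilon\dot g$, $f+\varepsilon\dot f$ and
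$F+\varepsilon\dot F$ satisfying \eqref{quasi}. Thus $\sT_\Gamma=\sK|_U$. Since
$\sO_D$ has no embedded points, \eqref{defK} gives $j_*\sT_\Gamma=\sK$. We get
an exact sequence
\[
0\longrightarrow\sK\longrightarrow j_*\sT_B\longrightarrow\sN\longrightarrow0,
\]
where $\sN$ is a coherent subsheaf of $j_*(\sN_H|_U)$ which equals $\sN_H$ on
$U$.

Trivialize $\sO(n)$ near a point of $\Sigma$, and let $\xi$ be a local vector
field with $\xi(B)\in(B)$. Then $d\sigma(\xi)$ is a section of $j_*\sT_B$, and
its image in $\sN$ is $\xi(H)$ modulo $H$. So $\sN$ contains $\sJ\sN_H$, with a
quotient of finite length. The exact sequence
$0\to\sO\to\sJ(\deg H)\to\sJ\sN_H\to0$ and (iii) give $H^1(\sJ\sN_H)=0$, whence
$H^1(\sN)=0$. Since $H^1(\sK)=0$ we conclude that $H^1(j_*\sT_B)=0$.
\end{proof}

\begin{remark}
Steps 1 and 2 do not use {\rm (iii)}. For $\Gamma=1$ they say that every
equisingular deformation of Segre's curve \eqref{torus} comes from a
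deformation of $f$ and $g$. This recovers the smoothness result of \cite{Ta}.
\end{remark}

\section{The auxiliary curve}

A node does not appear in \eqref{table}, so we cannot take $\Gamma=B$. It does
appear as a factor of $\psi_{2\theta}$, and a cusp appears as a factor of
$\psi_3$. In this section we supply the missing branches by a curve $H$, taking
care that all other intersections of $H$ with $B$ are of an allowed type too.

We call a reduced plane curve $\Gamma$ {\em admissible} if at each of its
singular points there are formal coordinates in which $\Gamma$ is a unit times
$\psi_3(x,y)$ or $\psi_{2\theta}(x,y)$.

\begin{proposition}\label{aux}
Let $B$ be a reduced plane curve of degree $b$ with at most nodes and cusps.
Then for $r\gg0$ there is a curve $H$ of degree $2r$ such that $\Gamma=BH$ is
admissible and $H^1(\sJ(2r))=0$.
\end{proposition}

\begin{proof}
At each singular point $p$ of $B$ we choose formal coordinates and a power
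series $\gamma_p$ as in the first two rows below. Equations are up to units.
\[
\begin{array}{l|c|c|c}
 & B & \gamma_p & B\gamma_p\\ \hline
\text{node} & xy & 8y^2-9x^3 & \psi_{2\theta}\\
\text{cusp} & 4y^2-3x^3 & x & \psi_3\\
\text{smooth point} & x & y(8y^2-9x^3) & \psi_{2\theta}
\end{array}
\]
For each component of $B$ add up the orders of the $\gamma_p$ on its branches.
If the sum is odd, choose one smooth point of $B$ on this component and use the
third row there, which adds $3$ to the sum. Let $S_0$ be the set of all these
points.

Let $B_3$ be the scheme $B^3=0$. The $\gamma_p$ define an effective Cartier
divisor $\Delta$ on $B_3$, supported on $S_0$, of even degree on every
component of $B$. The map from $\Pic(B_3)$ to the Picard group of the
normalization of $B$ is onto. Its kernel is a successive extension of copies of
$k$ and $k^\times$, hence $2$-divisible. So there is a line bundle $\sL$ on
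$B_3$ with $\sL^2\simeq\sO_{B_3}(-\Delta)$.

For $r\gg0$ the sections of $\sL(r)$ restrict to a very ample linear system on
$B$. So a general $\rho\in H^0(\sL(r))$ cuts out on $B$ a reduced divisor $Z$
disjoint from $S_0$. The section $\rho^2$ of
$\sO_{B_3}(2r)(-\Delta)\subset\sO_{B_3}(2r)$ is the restriction of a form
$H_0$ of degree $2r$. At $p\in S_0$ we have $H_0=\eta_p\gamma_p+B^3h_p$ for a
unit $\eta_p$ and a power series $h_p$.

A reduced plane curve singularity is finitely determined for contact
equivalence, in any characteristic \cite{BGM}. So we can fix $l$, independent
of $r$, such that every power series congruent to a unit times $B\gamma_p$
modulo $\mm_p^l$ is a unit times $B\gamma_p$ after a formal change of
coordinates. Put
\[
H=H_0+B^3h,
\]
where $h$ is general among the forms of degree $2r-3b$ with
$h\equiv-h_p \bmod\mm_p^l$ for all $p\in S_0$.

Then $\Gamma=BH$ has the required form at $S_0$. By Subsection~\ref{genpos} the
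curve $H$ is smooth outside $B$, and by construction it meets $B$ only in
$S_0\cup Z$. At $q\in Z$ we have $H=\eta\rho^2+\eta'B^3$, where $\rho$ now
denotes a local lifting to $\PP^2$. Here $(B,\rho)$ are coordinates, $\eta$ is
a unit, and $\eta'$ is a unit because $h$ is general. Taking $x=B$ and $y$ a
suitable unit multiple of $\rho$, we get
\begin{equation}\label{atq}
B=x,\qquad H=\text{unit}\cdot(4y^2-3x^3),\qquad \sJ_q=(y,x^3).
\end{equation}
The last equality holds because the vector fields tangent to $B$ are generated
by $x\partial_x$ and $\partial_y$. Hence $\Gamma$ is admissible.

The sheaf $\sO/\sJ$ is supported on $S_0\cup Z$. At a point of $S_0$ the pair
$(B,H)$ is formally equivalent to one of the finitely many factorizations of
$\psi_3$ or $\psi_{2\theta}$. So $\sJ_p\supset\mm_p^{l'}$ for $p\in S_0$, with
$l'$ independent of $r$. We must show that $H^0(\sO(2r))\to H^0(\sO/\sJ)$ is
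onto. For $r\gg0$ we can prescribe a form modulo $\sI_{S_0}^{l'}$ arbitrarily,
so it is enough that $H^0(\sI_{S_0}^{l'}(2r))$ maps onto
$\bigoplus_{q\in Z}\sO_q/\sJ_q$. By \eqref{atq} the elements $1,B,B^2$ form a
basis of each summand. Filtering by powers of $B$, we are reduced to the
surjectivity of
\[
H^0(\sI_{S_0}^{l'}(2r-ib))\longrightarrow
H^0(\sI_{S_0}^{l'}\sO_B(2r-ib))\longrightarrow H^0(\sO_Z),\qquad i=0,1,2.
\]
Since $\sO_B(Z)\simeq\sL(r)|_B$, the cokernel of the second map lies in
$H^1(\sI_{S_0}^{l'}\sO_B\otimes\sL^{-1}(r-ib))$. So both maps are onto for
$r\gg0$ by Serre vanishing.
\end{proof}

\section{Cuspidal curves with a given polar divisor}

In this section we prove Theorems~\ref{main} and \ref{compare}. We first solve
\eqref{quasi} for a given admissible curve, using the identity
\begin{equation}\label{ident}
(u^3+3cu\Gamma^3)^2-(u^2+2c\Gamma^3)^3=-\Gamma^6\,(3c^2u^2+8c^3\Gamma^3).
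\end{equation}
To obtain the higher indices we allow $u$ to have poles at the singular points
of $\Gamma$.

\begin{proposition}\label{solve}
Let $\Gamma$ be an admissible curve of degree $e$. Then for every $a\gg0$ there
are forms $f,g,F$ of degrees $3a,2a,6(a-e)$ satisfying \eqref{quasi} such that
$\Sigma=\{f=g=0\}$ consists of $6a^2+O(a)$ points, conditions {\rm (i)} and
{\rm (ii)} of Theorem~\ref{crit} hold, and $H^1(\sK)=0$.
\end{proposition}

\begin{proof}
Let $S$ be the set of singular points of $\Gamma$ and let $D$ be the curve
$\Gamma^6=0$. We dehomogenize with a linear form which has no zero on $S$.

\smallskip
{\em Step 1: local models.}
At $p\in S$ write $\Gamma=\eta\,\psi_m(x,y)$, where $\eta$ is a unit and $m$ is
$3$ or $2\theta$. With the notation of Lemma~\ref{division} put
$g_p=\eta^2\varphi_m(x,y)$ and $f_p=\eta^3\chi_m(x,y)$. Then
\[
f_p^2-g_p^3=\Gamma^6(y^2-x^3),
\]
and $g_p$ is a non-zero-divisor in $\widehat\sO_{D,p}$. In the total ring of
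fractions of $\widehat\sO_{D,p}$ the element $u_p=f_p/g_p$ satisfies
$u_p^2=g_p$ and $u_p^3=f_p$. Fix $l\ge1$ such that
$\mm_p^lu_p\subset\widehat\sO_{D,p}$ for all $p\in S$. Let
$\sF=(\sO_D:\sI_S^l)$, a coherent subsheaf of the sheaf of total fractions of
$\sO_D$. These choices do not depend on $a$.

\smallskip
{\em Step 2: a solution on $D$.}
For $a\gg0$ we have $H^1(\sI_S^{l+20}\sO_D(a))=0$. So there is a section
$u\in H^0(\sF(a))$ with
\[
u-u_p\in\mm_p^{l+20}\,\widehat\sO_{D,p}\qquad\text{for all }p\in S.
\]
After adding a general form in $H^0(\sI_S^{l+20}(a))$, we may suppose that $u$
has only simple zeros on the smooth curve $\Gamma\setminus S$. Let $S'$ be the
set of these zeros. It has $ae+O(1)$ points. Choose a form
$c\in H^0(\sI_S^{l+20}(2a-3e))$ with no zero on $S'$, and put
\[
\bar g=u^2+2c\Gamma^3,\qquad \bar f=u^3+3cu\Gamma^3 .
\]
By the choice of $l$, the differences $\bar g-g_p$ and $\bar f-f_p$ lie in
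$\mm_p^{20}\widehat\sO_{D,p}$. In particular $\bar g$ and $\bar f$ are regular
sections of $\sO_D(2a)$ and $\sO_D(3a)$. By \eqref{ident} we have
$\bar f^2=\bar g^3$.

\smallskip
{\em Step 3: extension to the plane.}
The sections $\bar g,\bar f$ are restrictions of forms $g,f$. For $a\gg0$ we
can correct these forms by multiples of $\Gamma^6$ so that
\begin{equation}\label{approx}
g\equiv g_p,\quad f\equiv f_p\pmod{\mm_p^{20}}\qquad\text{for all }p\in S.
\end{equation}
We then add $\Gamma^6g'$ to $g$ and $\Gamma^6f'$ to $f$, where
$g'\in H^0(\sI_S^{20}(2a-6e))$ and $f'\in H^0(\sI_S^{20}(3a-6e))$ are general.
Define $F$ by \eqref{quasi}. We check (i) and (ii) at the four kinds of points
of $\PP^2$.

a) Let $p\in S$. The weights of $\varphi_m$ and $\chi_m$ are at most $36$,
while $\nu\ge40$ on $\mm_p^{20}$. By \eqref{approx} the forms $g,f$ have the
same initial forms as $g_p,f_p$, whence $\ini F=y^2-x^3$. By Lemma~\ref{recog}
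the index of $\sigma$ at $p$ is $m$.

b) Let $p\in S'$. Take $x=\Gamma$, and let $y$ be a lifting of $u$. Put
$c_0=c(p)\ne0$. Since $\nu(\Gamma^6)=12$, we have
\[
\ini g=y^2+2c_0x^3,\qquad \ini f=y^3+3c_0x^3y,\qquad
\ini F=-3c_0^2y^2-8c_0^3x^3
\]
by \eqref{ident}. By Lemma~\ref{recog} the index of $\sigma$ at $p$ is
$\theta$.

c) Let $p\in\Gamma\setminus(S\cup S')$. Then $f(p)\ne0$, so $p\notin\Sigma$.
Adding $\Gamma^6f'$ to $f$ changes the $1$-jet of $F$ at $p$ by that of $2ff'$.
So it is a condition of codimension $3$ that $C$ be singular at $p$, and by
Subsection~\ref{genpos} the curve $C$ is smooth at all such points.

d) Let $p\notin\Gamma$. The $1$-jet of $(g,f)$ at $p$ is arbitrary. Each of the
two conditions
\[
f=g=df\wedge dg=0,\qquad\qquad
(f,g)\ne(0,0)\ \text{ and }\ f^2-g^3=d(f^2-g^3)=0
\]
has codimension $3$, so neither holds anywhere outside $\Gamma$. Hence $C$ is
smooth outside $\Gamma\cup\Sigma$. At a point of $\Sigma\setminus\Gamma$ the
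functions $g/\Gamma^2$ and $f/\Gamma^3$ are coordinates, so $\sigma$ has index
$1$.

Thus $\Sigma$ is finite, $\Sigma\cap\Gamma=S\cup S'$, and (i) and (ii) hold.
The intersection number of $f$ and $g$ is at most $144$ at the $O(a)$ points of
$S\cup S'$, and it is $1$ at the other points of $\Sigma$. By B\'ezout's
theorem $\Sigma$ has $6a^2+O(a)$ points.

\smallskip
{\em Step 4: the vanishing.}
Let $\overline\sK$ be the kernel of the map
$\sO_D(2a)\oplus\sO_D(3a)\to\sO_D(6a)$ induced by \eqref{defK}. We have an
exact sequence
\[
0\longrightarrow\sO(2a-6e)\oplus\sO(3a-6e)
\xrightarrow{\ \Gamma^6\ }\sK\longrightarrow\overline\sK\longrightarrow0,
\]
so it suffices to prove that $H^1(\overline\sK)=0$. Differentiating
\eqref{ident} with respect to $u$, we see that
\[
v\longmapsto v\cdot(2u,\ 3u^2+3c\Gamma^3)
\]
defines a map $\sI_S^l\sO_D(a)\to\overline\sK$. Here we use that $\sI_S^lu$ and
$u^2=\bar g-2c\Gamma^3$ are regular on $D$. This map is an isomorphism wherever
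$u$ is a unit, so its cokernel has finite length. Since $H^1$ is right exact on
the curve $D$, and $H^1(\sI_S^l\sO_D(a))=0$ for $a\gg0$, we get
$H^1(\overline\sK)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Fix a curve $H$ as in Proposition~\ref{aux} and put $\Gamma=BH$. For $n\gg0$
apply Proposition~\ref{solve} with $a=n+\deg\Gamma$. All assumptions of
Theorem~\ref{crit} hold. So $C=\{F=0\}$ is an irreducible cuspidal curve of
degree $6n$ with $6n^2+O(n)$ cusps, and $\Def_C$ is smooth over $\Def_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By taking fibre products one sees that two pointed schemes have the same
singularity type if and only if some third pointed scheme maps smoothly to
both. Smooth morphisms lift generizations. So we may replace $x$ by a closed
point in its closure, and suppose that its residue field is finite, of
characteristic $p\ge5$.

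By Theorem~\ref{vakil} there are smooth morphisms
$X\leftarrow Y\to V(b,\delta,\kappa_0)$ and a point $y\in Y$ over $x$. We may
take $y$ closed. Its image in $V(b,\delta,\kappa_0)$ gives a curve $B$ over
$k=\overline\FF_p$. Let $C\in V(6n,0,\kappa)$ be as in Theorem~\ref{compare}.
Then the ring which pro-represents $\Def_C$ is a power series ring, say in $s$
variables, over the ring which pro-represents $\Def_B$.

Let $R$ be the strict henselization of $\ZZ_{(p)}$. It is an excellent discrete
valuation ring with completion $W(k)$. We have shown that $V(6n,0,\kappa)_R$ at
$C$ and $V(b,\delta,\kappa_0)_R\times_R\Af^s_R$ at $(B,0)$ have $R$-isomorphic
complete local rings. By Artin approximation \cite[Cor.\,2.6]{Ar} they have a
common \'etale neighbourhood. Since $R$ is a filtered colimit of \'etale
$\ZZ[1/6]$-algebras, this neighbourhood is defined over one of them. Hence
$V(6n,0,\kappa)$ has the singularity type of $(X,x)$ at the point defined
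by $C$.
\end{proof}

\begin{remark}
The construction needs $6\mid d$, because the threefold $Y^2=X^3+F$ is defined
over $\PP^2$ only in that case. We do not know whether Murphy's law also holds
for cuspidal curves whose degree is prime to $6$.
\end{remark}

\end{document}
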